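\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[A short proof of the Piga--Sch\"ulke theorem]{A short proof of the Piga--Sch\"ulke theorem on the traces of sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m(n,s)$ be the largest integer such that every hypergraph with $n$ vertices and at most $m(n,s)$ edges has a vertex whose removal from all edges decreases the number of distinct edges by at most $s$. Piga and Sch\"ulke proved that $m(n,2^{d-1}-c)=\frac nd(2^d-c)$ whenever $d\geq 4c$ and $d\mid n$. Their proof and its later extensions rest on Katona's weighted form of the Kruskal--Katona theorem.

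We give a short proof from first principles. Katona's theorem and the estimates for colexicographic families are replaced by one linear inequality obtained by double counting. The same inequality reduces the global part of the argument to a single averaging step.
\end{abstract}

\maketitle

\section{Introduction}

We regard a family $\cF\subseteq 2^V$ of subsets of a finite set $V$ as a hypergraph, and call the elements of $V$ \emph{vertices} and the members of $\cF$ \emph{edges}. The \emph{trace} of $\cF$ on a set $T\subseteq V$ is $\cF_{|T}=\{F\cap T: F\in\cF\}$. The notation
$$(n,m)\rightarrow(a,b)$$
means that any family with $n$ vertices and at least $m$ edges has a trace of size at least $b$ on some set of $a$ vertices.

The following question about the case $a=n-1$ goes back to F\"uredi and Pach~\cite{FP} and also appears in the book of Frankl and Tokushige~\cite[Problem~3.8]{FT}.

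\begin{problem}\label{prob:main}
Determine the largest integer $m(n,s)$ such that $(n,m)\rightarrow(n-1,m-s)$ holds for all $m\leq m(n,s)$.
\end{problem}

The cases $s=0$ and $s=1$ are due to Bondy~\cite{Bondy} and Bollob\'as (see~\cite[Problem~13.10]{Lovasz}). Frankl~\cite{Frankl} showed that it suffices to consider \emph{hereditary} families, those closed under taking subsets. For these the problem asks how many edges are forced by a given minimum degree. For $d\mid n$, he settled the case $s=2^{d-1}-1$, and Watanabe and Frankl~\cite{WF} settled $s=2^{d-1}-2$. The subject of this note is the following result of Piga and Sch\"ulke~\cite{PS}, in which the distance from $s$ to a power of two may grow with $d$.

\begin{theorem}[Piga and Sch\"ulke]\label{thm:main}
If $c$, $d$, and $n$ are positive integers with $d\geq 4c$ and $d\mid n$, then
$$m(n,2^{d-1}-c)=\frac nd(2^d-c)\,.$$
\end{theorem}

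By longer arguments, the formula was extended to the optimal range $c\leq d-1$ by Li, Ma, and Rong~\cite{LMR} for $d\geq 50$ and, independently, by Reiher and Sch\"ulke~\cite{RS} for all $d$; see also the survey~\cite{survey}. All three proofs use Katona's weighted Kruskal--Katona theorem~\cite{Katona} and then estimate weights of initial segments of the colexicographic order. We give a simpler proof of Theorem~\ref{thm:main} that needs neither step. Everything it uses is proved below.

\begin{remark}
As in~\cite{PS}, divisibility matters only for the upper bound. The proof gives $(n,m)\rightarrow(n-1,m-(2^{d-1}-c))$ for every $n$, provided that $d\geq 4c$ and $m\leq\frac nd(2^d-c)$.
\end{remark}

\subsection{Idea of the proof}

Put $k=c-1$ and consider a hereditary family with minimum degree at least $2^{d-1}-k$. Following Frankl~\cite{Frankl}, let each non-empty edge divide one unit of weight equally among its vertices. We need the average weight of a vertex to be at least $\frac{2^d-c}{d}$. As in~\cite{PS}, we distinguish \emph{light} vertices, whose closed neighbourhoods have exactly $d$ elements, from \emph{heavy} ones, whose closed neighbourhoods are larger. The closed neighbourhoods of light vertices are the \emph{clusters}.

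The main new ingredient is Lemma~\ref{lem:weight}. It bounds the weight of a vertex from below, with a gain of $\frac12-\frac2d$ for each additional neighbour, where the corresponding lemmas in~\cite{PS,LMR} gain $\frac16$. This is enough for a heavy vertex to give $\frac{k}{2d}$ to \emph{every} cluster containing it, and these contributions cover the deficit of the light vertices. Overlapping clusters, which are avoided in~\cite{PS} and analysed in~\cite{LMR,RS}, therefore need no separate treatment. In particular, we can dispense with the maximum packing of clusters, the four classes of vertices, and the reweighting of crossing edges used in~\cite{PS}.

\section{Preliminaries}

Let $\cF\subseteq 2^V$ be hereditary and let $v\in V$. The \emph{link} $L_v=\{F\setminus\{v\}: v\in F\in\cF\}$ is again hereditary, and its size is the \emph{degree} $\deg(v)$. A vertex of degree $0$ is \emph{isolated}. We write $V_v$ for the union of the edges containing $v$, and define the \emph{weight} of $v$ by
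$$w_{\cF}(v)=\sum_{v\in F\in\cF}\frac1{|F|}=\sum_{H\in L_v}\frac1{|H|+1}\,.$$
The weights add up to the number of non-empty edges. By symmetry, every vertex in the power set of a $d$-set therefore has weight
\begin{equation}\label{eq:cube}
\sum_{i\geq 0}\frac{1}{i+1}\binom{d-1}{i}=\frac{2^d-1}{d}\,.
\end{equation}

We need two known facts. The first is the reduction to hereditary families, due to Frankl~\cite{Frankl} and Alon~\cite{Alon}.

\begin{lemma}\label{lem:hered}
For every $\cF\subseteq 2^V$ there is a hereditary family $\cF'\subseteq 2^V$ of the same size such that $|\cF'_{|T}|\leq|\cF_{|T}|$ for all $T\subseteq V$.
\end{lemma}

\begin{proof}
Given a vertex $x$, replace each edge $F$ by $F\setminus\{x\}$ unless the latter is already an edge. This preserves the number of edges and the traces on sets avoiding $x$. Let $x\in T$ and $S\subseteq T\setminus\{x\}$. If the new trace on $T$ contains $S\cup\{x\}$, then the old one contains both $S$ and $S\cup\{x\}$. If it contains $S$, then the old one contains at least one of them. So no trace grows. Every non-trivial step decreases $\sum_{F\in\cF}|F|$, and a family admitting no such step is hereditary.
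\end{proof}

The second is an integer version of Lov\'asz's bound on shadows~\cite[Problem~13.31]{Lovasz}. The double counting argument is Keevash's~\cite{Keevash}. From now on, $h_i$ denotes the number of edges of size $i$ in a family $\cH$.

\begin{lemma}\label{lem:layers}
Let $q$ and $i$ be positive integers and let $\cH$ be hereditary with $h_i\leq\binom qi$. Then $(i+1)h_{i+1}\leq(q-i)h_i$, and consequently $h_{i+1}\leq\binom q{i+1}$.
\end{lemma}

\begin{proof}
We use induction on $i$ and may assume $i\leq q$, since otherwise $h_i=h_{i+1}=0$. Let $x$ be a non-isolated vertex, lying in $a$ edges of size $i$ and in $b$ edges of size $i+1$. It suffices to show $ib\leq(q-i)a$, as summing over $x$ then gives $i(i+1)h_{i+1}\leq(q-i)ih_i$.

If $a<\binom{q-1}{i-1}$, then $i\geq2$, and we apply the induction hypothesis to $L_x$ with $q-1$ and $i-1$. Suppose that $a\geq\binom{q-1}{i-1}$. Removing $x$ from the $b$ edges of size $i+1$ produces distinct edges of size $i$ avoiding $x$, so
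\[
b\leq h_i-a\leq\binom{q-1}{i}=\frac{q-i}{i}\binom{q-1}{i-1}\leq\frac{q-i}{i}\,a\,.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We begin with two local lemmas. The first will be applied to links, which it compares layer by layer with the power set of a $(d-1)$-set.

\begin{lemma}\label{lem:weight}
Let $d\geq2$ and $k,r\geq0$ be integers. If a hereditary family $\cH$ has at least $2^{d-1}-k$ edges and exactly $d-1+r$ non-isolated vertices, then
$$\sum_{H\in\cH}\frac1{|H|+1}\geq\frac{2^d-1}{d}+\frac r2-\frac{2(k+r)}{d}\,.$$
\end{lemma}

\begin{proof}
Set $e_i=h_i-\binom{d-1}{i}$ for $i\geq0$. Then $e_0=0$, $e_1=r$, and $\sum_{i\geq2}e_i\geq-(k+r)$. By~\eqref{eq:cube}, we have to show that $\sum_{i\geq2}\frac{e_i}{i+1}\geq-\frac2d(k+r)$.

Let $j\geq2$ be minimal with $e_j\leq0$. By repeated use of Lemma~\ref{lem:layers}, all $i\geq j$ satisfy $e_i\leq0$ and $(i+1)h_{i+1}\leq(d-1-i)h_i$. Subtracting the identity $(i+1)\binom{d-1}{i+1}=(d-1-i)\binom{d-1}{i}$ and rearranging, we obtain
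$$\frac{e_i}{i+1}\geq\frac{e_i+e_{i+1}}{d}\qquad\text{for all } i\geq j\,.$$
Summing these inequalities and using $e_j\leq0$ shows that
\begin{equation}\label{eq:tail}
\sum_{i\geq j}\frac{e_i}{i+1}\geq\alpha\sum_{i\geq j}e_i
\end{equation}
holds for $\alpha=\frac2d$. It also holds, term by term, for $\alpha=\frac1j$. Let $\alpha$ be the smaller of these two values. For $2\leq i<j$ we have $e_i>0$ and $\frac1{i+1}\geq\alpha$. Together with~\eqref{eq:tail} this gives
\[
\sum_{i\geq2}\frac{e_i}{i+1}\geq\alpha\sum_{i\geq2}e_i\geq-\alpha(k+r)\geq-\frac2d(k+r)\,.\qedhere
\]
\end{proof}

The second lemma deals with clusters that have many light vertices. The bound $|\cM|\leq k$ in its proof was already observed in~\cite[Lemma~3.2]{PS}.

\begin{lemma}\label{lem:cluster}
Let $k\geq0$ be an integer, let $C$ be a $d$-set, and let $\cH\subseteq2^C$ be hereditary. If $A\subseteq C$ consists of more than $k$ vertices, each of degree at least $2^{d-1}-k$, then
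$$\sum_{x\in A}\Big(w_{\cH}(x)-\frac{2^d-1-k}{d}\Big)\geq-\frac{k}{2d}\,|C\setminus A|\,.$$
\end{lemma}

\begin{proof}
Let $\cM=2^C\setminus\cH$. Each vertex of $A$ lies in at most $k$ members of $\cM$. Fix $v\in A$. The set $C$ and the sets $C\setminus\{x\}$ with $x\in A\setminus\{v\}$ are $|A|>k$ sets containing $v$, so one of them is an edge. Hence $C\setminus\{x\}\in\cH$ for some $x\in A$. All members of $\cM$ contain this $x$, and therefore $|\cM|\leq k$.

For $y\in C$ put $\mu(y)=\sum_{y\in M\in\cM}\frac1{|M|}$, so that $w_{\cH}(y)=\frac{2^d-1}{d}-\mu(y)$ and $\sum_{y\in C}\mu(y)=|\cM|$. Since $M\in\cM$ implies $M\cup\{y\}\in\cM$, each $y\in C$ lies in at least half of the members of $\cM$. Thus $\mu(y)\geq\frac{|\cM|}{2d}$. With $b=|C\setminus A|$, the sum in the statement is therefore
\[
\frac{k|A|}{d}-\sum_{x\in A}\mu(x)\geq k\Big(1-\frac bd\Big)-|\cM|\Big(1-\frac b{2d}\Big)\geq-\frac{kb}{2d}\,.\qedhere
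\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V$ be an $n$-set and put $k=c-1$, so that $d\geq4k+4$. Note that a hereditary family $\cF\subseteq 2^V$ satisfies $|\cF_{|V\setminus\{v\}}|=|\cF|-\deg(v)$ for every $v\in V$.

The upper bound comes from the usual construction. Split $V$ into blocks of size $d$, and take all subsets of each block except for the $k$ largest, breaking ties arbitrarily. This family is hereditary, has $\frac nd(2^d-c)+1$ edges, and all its degrees exceed $2^{d-1}-c$.

For the lower bound, by Lemma~\ref{lem:hered} it suffices to show that a hereditary family $\cF\subseteq2^V$ with minimum degree at least $2^{d-1}-k$ has at least $\frac nd(2^d-c)$ non-empty edges. In terms of the \emph{surplus}
$$\sigma(v)=w_{\cF}(v)-\frac{2^d-1-k}{d}\,,$$
we have to prove that $\sum_{v\in V}\sigma(v)\geq0$.

Since $k<2^{d-3}$, all degrees exceed $2^{d-2}$, and so $r(v)=|V_v|-d$ is non-negative for every vertex $v$. Lemma~\ref{lem:weight} applied to $L_v$ yields
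\begin{equation}\label{eq:surplus}
\sigma(v)\geq\frac{d-4}{2d}\,r(v)-\frac kd\geq\big(2r(v)-1\big)\frac kd\,.
\end{equation}
Call $v$ \emph{light} if $r(v)=0$ and \emph{heavy} otherwise. A \emph{cluster} is any set of the form $V_v$ with $v$ light.

Let $C=V_v$ be a cluster, with $v$ light, and let $x,y\in C$. At least $2^{d-3}>k$ subsets of $C$ contain $\{v,x,y\}$, and by the degree of $v$ at most $k$ of them are non-edges. Hence $C\subseteq V_x$ for every $x\in C$, with equality if $x$ is light. In particular, each light vertex lies in exactly one cluster.

Suppose that a heavy vertex $u$ lies in exactly $t$ clusters. If $t\geq1$, then $V_u$ contains the first of them and, outside it, a different light vertex from each of the others. So in any case $t\leq r(u)+1\leq2(2r(u)-1)$, and~\eqref{eq:surplus} gives
\begin{equation}\label{eq:heavy}
\sigma(u)\geq\frac{k}{2d}\,t\,.
\end{equation}

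Next, let $C$ be a cluster and let $A$ be the set of its light vertices. Then
\begin{equation}\label{eq:light}
\sum_{x\in A}\sigma(x)\geq-\frac{k}{2d}\,|C\setminus A|\,.
\end{equation}
Indeed, if $|A|\leq k$, then $|C\setminus A|\geq2|A|$ and this follows from~\eqref{eq:surplus}. If $|A|>k$, it is Lemma~\ref{lem:cluster} for $\cH=\cF\cap2^C$, since every edge meeting $A$ is contained in $C$.

Finally, add up~\eqref{eq:heavy} over all heavy vertices and~\eqref{eq:light} over all clusters. The left-hand sides sum to $\sum_{v\in V}\sigma(v)$. The right-hand sides cancel, because each pair of a cluster and a heavy vertex in it contributes $\frac k{2d}$ once with each sign.
\end{proof}

\section{Further Remarks and Open Problems}

Some averaging of the weights is unavoidable. For $c=3$, the extremal family above omits from each block $C$ the set $C$ and one set $C\setminus\{x\}$. Every vertex of $C\setminus\{x\}$ then has surplus $\frac1d-\frac1{d-1}<0$.

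The full strength of the hypothesis $d\geq4c$ is used only in the second inequality of~\eqref{eq:surplus}. Our argument does not reach the range $c\leq d-1$ of~\cite{LMR,RS}. Lemma~\ref{lem:weight} charges $\frac2d$ for each missing edge, whereas deleting one of the few largest sets of a power set costs only about $\frac1d$. As a result, once $c$ is around $d/2$, the lemma no longer guarantees that heavy vertices have non-negative surplus.

\begin{problem}
Is there a comparably short and self-contained proof of the formula in Theorem~\ref{thm:main} for all $c\leq d-1$?
\end{problem}

\end{document}
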